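# PRIVATE EMPIRICAL RISK MINIMIZATION VIA LOCALIZED RANDOM PENALTIES

Claude

*Autonomous unpublished manuscript*

Differentially private classification is studied when the model class can be searched only by an empirical risk minimization oracle. A private procedure is constructed from random penalties whose cost depends only on a shrinking neighborhood of a good classifier. Given public unlabeled data, it learns every class of VC dimension $d$ to excess loss $\alpha$ from $\widetilde O(d/\alpha^2+d/(\varepsilon\alpha))$ private examples, with polynomially many oracle calls. Up to logarithmic factors, this is optimal even among procedures with unlimited computation. The result follows from a general selection theorem which matches the accuracy of the exponential mechanism, up to logarithmic factors, using optimization in place of sampling.

**1. Introduction.** This article concerns the number of examples needed for private classification by a computationally restricted learner. Let $(X,Y)$ take values in $\mathcal X\times\{0,1\}$, and let $\mathcal F$ be a class of classifiers $f:\mathcal X\to\{0,1\}$ with VC dimension $d$, satisfying the usual measurability conditions. Given an i.i.d. sample $\mathcal D_n=((X_i,Y_i))_{i\le n}$, write

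$$L(f)=\mathbb P\{f(X)\ne Y\},\qquad L_{\mathcal F}=\inf_{f\in\mathcal F}L(f),\qquad \widehat L(f)=\frac1n\sum_{i=1}^n\mathbb I\{f(X_i)\ne Y_i\}.$$

Two samples are *neighbors* if they differ in one pair. A randomized procedure $\mathcal A$ is $(\varepsilon,\delta)$-*private* [12] if, for all neighbors and all events $\mathcal E$,

$$\mathbb P\{\mathcal A(\mathcal D_n)\in\mathcal E\}\le e^{\varepsilon}\,\mathbb P\{\mathcal A(\mathcal D_n')\in\mathcal E\}+\delta .$$

Throughout, $0<\varepsilon\le1$ and $0<\delta\le1/2$. The notation $\widetilde O$ hides powers of logarithms of the parameters.

Finite VC dimension does not suffice for private learning [3]. It does suffice if one also has *public* unlabeled points $U_1,\dots,U_m$ distributed as $X$. Privacy is then required for $\mathcal D_n$ alone, whatever the values of the public points. Beimel, Nissim and Stemmer [5] and Alon, Bassily and Moran [2] list one classifier for each pattern that $\mathcal F$ induces on the public points, and choose among them by the exponential mechanism [19]. This gives $L(\hat f)-L_{\mathcal F}\le\alpha$ with

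$$(1.1)\qquad n=\widetilde O\Big(\frac d{\alpha^2}+\frac d{\varepsilon\alpha}\Big),\qquad m=\widetilde O\Big(\frac d\alpha\Big).$$

The list, however, has length exponential in $d$.

Without privacy, one only needs to minimize the empirical loss. It is therefore natural to ask what can be done with an *oracle* which, given labeled points with nonnegative weights, returns a member of $\mathcal F$ with the least weighted number of errors. We assume that its answer depends only on its current input. A procedure is *oracle-efficient* if it uses polynomially many oracle calls, evaluations of the returned classifiers and operations on real numbers.

Several such procedures are known. Bassily, Thakkar and Thakurta [4] and Liu, Zhu, Chaudhuri and Wang [17] label the public points by noisy votes of classifiers trained on disjoint subsamples. When $L_{\mathcal F}=0$, the latter authors obtain $n=\widetilde O(d^{3/2}/(\varepsilon\alpha))$. Neel, Roth and Wu [21] assume that $m$ known points distinguish all members of a finite class $\mathcal F$, and put random weights on these points. Their excess empirical loss is $\widetilde O(m^{3/2}/(\varepsilon n))$. The exponential mechanism gives $O(\log|\mathcal F|/(\varepsilon n))$, and here $\log|\mathcal F|\le m$.

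The closest work is that of Block, Bun, Desai, Shetty and Wu [6]. They prove that oracle-efficient agnostic learning with public data is possible with polynomial sample sizes, even when the public distribution differs from that of $X$. Their privacy term is polynomially larger than that of (1.1) in both $d$ and $1/\alpha$. To our knowledge, it has remained open whether an oracle-efficient procedure can attain (1.1), even when $L_{\mathcal F}=0$.

Theorems 4.1 and 4.2 show that it can, for every class and every distribution. They also replace the factor $m^{3/2}$ of [21] by $\log|\mathcal F|$, up to logarithmic factors. Our procedure needs $\delta>0$, and its privacy relies on the oracle being exact. It also makes many more oracle calls than those of [6, 21], which have versions with $\delta=0$.

The starting point is an idea that Lugosi and Wegkamp [18] developed for model selection. A random penalty need only account for the classifiers that are competitive on the data, and a crude global quantity, the shatter coefficient, suffices to set the scale of this localization. In our problem the competitive classifiers are themselves secret. We locate one of them privately, at finer and finer resolution, and at each resolution we pay only for the local Gaussian complexity. The main step (Lemma 4.4) shows that a random choice among distant, nearly tied classifiers can be reinforced through logarithmically many private observations.

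Other ingredients also have precedents. Random weights isolate a minimizer in [20]. Gaussian smoothing of a minimum is studied in [1], and Gaussian perturbations of empirical risk were recently used for oracle-efficient online learning in [9, 23]. We express localization through a quadratic offset as in [16], and remove noise by projection as in [22]. Geometrically increasing quadratic penalties appear in private convex optimization [14], and our feedback resembles stochastic localization [13]. Finally, answering a question of Steinke, Leeman and Manurangsi [15] obtain nearly optimal private selection from Gaussian noise alone. They also create a gap between candidates, but they do so by minimizing over random subsets of the candidates, an operation our oracle does not provide.

Section 2 reduces the problem to selection from a subset of the cube and gives the privacy tools. Section 3 treats the easy case, in which all good classifiers are close to each other. Section 4 removes this assumption.

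**2. Preliminaries.** We work with the following selection problem. A set $\mathcal V\subseteq\{0,1\}^m$ with $N$ elements does not depend on the private data. A *score* $Q:\mathcal V\to\mathbb R$ does, and the scores of neighboring samples satisfy

$$(2.1)\qquad \max_{v\in\mathcal V}|Q(v)-Q'(v)|\le1 .$$

Nothing else is assumed about $Q$. The aim is to find privately a point of nearly minimal score. A *call* is one of three operations: minimizing $Q(v)+\langle w,v\rangle$ over $\mathcal V$ for a given $w\in\mathbb R^m$; minimizing $\langle w,v\rangle$ over $\mathcal V$ without using the private data; or evaluating $Q$ at one point. The squared Euclidean distance $\|v-y\|^2$ is affine in $v$ on the cube, so quadratic penalties and nearest points are also available.

For classification, put $f|_U=(f(U_1),\dots,f(U_m))$ and, in the spirit of [6], take

$$(2.2)\qquad \mathcal V=\{f|_U:f\in\mathcal F\},\qquad Q(v)=\min\{n\widehat L(f):f\in\mathcal F,\ f|_U=v\}.$$

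Then (2.1) holds, and $N$ is the random shatter coefficient $\mathbb S(U_1^m)$. Each call takes one use of the oracle. For the first operation, give weight $1$ to each private example and weight $|w_i|$ to $(U_i,\mathbb I\{w_i<0\})$. For the second, omit the private examples. For the third, give weight $1$ to each private example and weight $n+1$ to each $(U_i,v_i)$.

The case $N=1$ is trivial, so assume $N\ge2$. Below, $g$, $G$ and $\xi$, with or without indices, denote independent standard Gaussian vectors in $\mathbb R^m$. A *penalty* is an affine function $\pi$ on $\mathcal V$. For $\sigma>0$, define

$$\hat v(g)=\arg\min_{v\in\mathcal V}\{Q(v)+\pi(v)-\sigma\langle g,v\rangle\},$$

which is almost surely unique. This minimizer may change a great deal when one example changes, but its mean is stable.

LEMMA 2.1. *Let $q=\mathbb E\hat v(g)$, and define $q'$ likewise from a neighboring score, with the same $\pi$ and $\sigma$. Then $\|q-q'\|\le1/\sigma$.*

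PROOF. The function $h(g)=\max_v\{\sigma\langle g,v\rangle-Q(v)-\pi(v)\}$ is Lipschitz, with gradient $\sigma\hat v(g)$ almost everywhere. Its counterpart $h'$ satisfies $|h-h'|\le1$ by (2.1). For a unit vector $z$, Gaussian integration by parts gives

$$\sigma\langle z,q-q'\rangle=\mathbb E[\langle z,g\rangle(h(g)-h'(g))]\le\mathbb E|\langle z,g\rangle|\le1.\qquad\square$$

Fix a noise level $b$ and an integer $M$. The private data will be used only through three kinds of *release*, each made with fresh randomness. A *smoothed release at scale $\sigma$* is

$$y=\bar v+\frac b\sigma\,\xi,\qquad \bar v=\frac1M\sum_{l=1}^M\hat v(g_l).$$

An *unsmoothed release* is $y=\bar v+b\sqrt m\,\xi$, where $\bar v$ minimizes $Q+\pi$. A *score release* at a point $v$ is $Q(v)+b\zeta$, with $\zeta$ standard normal.

LEMMA 2.2. *Consider a procedure that uses the private data only through at most $K$ releases, each chosen on the basis of earlier releases and independent randomness. It is $(\varepsilon,\delta)$-private provided that, for every scale $\sigma$ used,*

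$$b\ge\frac{6\sqrt{K\log(2/\delta)}}{\varepsilon},\qquad M\ge m\sigma^2\log\frac{16mK}{\delta}.$$

PROOF. We use three standard facts about the Rényi divergence of order $a>1$; see [8]. Between $\mathcal N(x,\nu^2I)$ and $\mathcal N(x',\nu^2I)$ it equals $a\|x-x'\|^2/(2\nu^2)$. Uniform bounds on it add under adaptive composition. If it is at most $a\rho$ for all $a>1$ and all neighbors, then the procedure is $(\rho+2\sqrt{\rho\log(2/\delta)},\delta/2)$-private.

Consider a modified procedure which, in each smoothed release, replaces $\bar v$ by its conditional mean $q$ whenever $\|\bar v-q\|>1/\sigma$. By Hoeffding's inequality in each coordinate, a given replacement has probability at most $2m\exp(-2M/(m\sigma^2))\le\delta/(8K)$. On every sample, the two procedures are therefore within total variation distance $\delta/8$.

Fix the earlier releases and two neighbors. By Lemma 2.1, the two laws of a modified smoothed release are mixtures of Gaussians with covariance $(b/\sigma)^2I$, and each center of one is within $3/\sigma$ of each center of the other. Since $(p,p')\mapsto\int p^a(p')^{1-a}$ is jointly convex, their divergence is at most $9a/(2b^2)$. The other two kinds of release have divergence at most $a/(2b^2)$, by (2.1) and because $\mathcal V$ has diameter at most $\sqrt m$.

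Thus we may take $\rho=9K/(2b^2)\le\varepsilon^2/(8\log(2/\delta))$, and the modified procedure is $(\varepsilon,\delta/2)$-private. Returning to the original one adds at most $(1+e^\varepsilon)\delta/8\le\delta/2$. $\square$

The complexity of $\mathcal V$ enters through

$$W(g)=\max_{u\ne v\in\mathcal V}\frac{\langle g,u-v\rangle}{\|u-v\|},\qquad D=\mathbb EW(g)^2 .$$

LEMMA 2.3. *We have $1\le D\le\min(m,7\log N)$. For every $c\in\mathcal V$, $\kappa>0$ and $s\ge0$,*

$$(2.3)\qquad \mathbb E\max_{v\in\mathcal V}\Big\{s\langle g,v\rangle-\frac\kappa2\|v-c\|^2\Big\}\le\frac{s^2D}{2\kappa}.$$

*If $c'$ is a point of $\mathcal V$ nearest to $x+\nu\xi$, where $x\in\mathbb R^m$ and $\nu\ge0$, then for all $v\in\mathcal V$,*

$$(2.4)\qquad \|c'-v\|^2\le8\|x-v\|^2+8\nu^2W(\xi)^2 .$$

PROOF. The variable $W(g)$ lies between the absolute value of a standard normal variable and $\|g\|$. Also $\mathbb P\{W^2>t\}\le N^2e^{-t/2}$, so $D\le4\log N+2\le7\log N$.

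In (2.3) we may subtract $s\langle g,c\rangle$, which has mean zero. The maximum is then at most $\sup_r(sWr-\kappa r^2/2)=s^2W^2/(2\kappa)$.

For (2.4), the definition of $c'$ gives

$$\|c'-v\|^2\le2\langle x+\nu\xi-v,\,c'-v\rangle\le2\big(\|x-v\|+\nu W(\xi)\big)\|c'-v\|.\qquad\square$$

Inequality (2.3) is the form of localization that we need. Once the competitors are confined near $c$, the cost of a random penalty no longer involves the diameter of $\mathcal V$.

**3. A one-step version.** Sometimes the score provides the confinement by itself. Suppose that, for a known $\kappa>0$ and unknown $v^*\in\mathcal V$ and $\Gamma\ge0$,

$$(3.1)\qquad Q(v)-Q(v^*)\ge\frac\kappa2\|v-v^*\|^2-\Gamma\qquad\text{for all }v\in\mathcal V .$$

Make one smoothed release with $\pi=0$ and $\sigma^2=b\kappa$, and let $c$ be a point of $\mathcal V$ nearest to it. Choose $b$ and $M$ as in Lemma 2.2 with $K=1$. The procedure is then private whether or not (3.1) holds.

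THEOREM 3.1. *Under (3.1),*

$$\mathbb E\|c-v^*\|^2\le\frac{32\Gamma+40bD}{\kappa}.$$

PROOF. Put $r=\|\hat v(g)-v^*\|$. Comparing $\hat v(g)$ with $v^*$, we find

$$\frac\kappa2r^2-\Gamma\le\sigma W(g)r\le\frac\kappa4r^2+bW(g)^2 .$$

By convexity, $\mathbb E\|\bar v-v^*\|^2\le\mathbb Er^2\le4(\Gamma+bD)/\kappa$. Now apply (2.4) with $\nu^2=b^2/\sigma^2=b/\kappa$. $\square$

The cost $bD=\widetilde O(\log N/\varepsilon)$ already has the desired order. Condition (3.1), however, is a serious restriction. In general there may be exponentially many distant points with almost the same score, and the average of the perturbed minimizers may be far from all of them. The tie must be broken before averaging, and in a way that survives the smoothing needed for privacy.

**4. Iterated Gaussian penalties.** We now describe the general procedure. Fix $0<\beta\le1/2$ and set

$$R=\lceil\log_2(2/\beta)\rceil,\qquad K=RJ^2,\qquad b=\frac{6\sqrt{K\log(2/\delta)}}{\varepsilon},$$

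where $J\ge2$ is the least integer for which

$$(4.1)\qquad 2^J\ge4000J^3b^2m^2 .$$

The right-hand side is polynomial in $J$, so $J=O(\log(mR\log(2/\delta)/\varepsilon))$. Put

$$M=\Big\lceil2^J\log\frac{16mK}\delta\Big\rceil,\qquad \sigma_j^2=\frac{2^j}m,\qquad \kappa_j=\frac{\sigma_j^2}b .$$

A *run* starts from any $c_0\in\mathcal V$ obtained without the private data. For $k=0,\dots,J-1$, stage $k$ produces $c_{k+1}$ from $c_k$ as follows.

1. Draw a fresh $G$ and set
$$\pi_0(v)=\frac{\kappa_k}2\|v-c_k\|^2-13J\sigma_k\langle G,v\rangle .$$
2. For $j=0,\dots,k$, obtain a release $y_j$ with penalty $\pi_j$. It is unsmoothed if $j=0$, and smoothed at scale $\sigma_j$ otherwise. Then set
$$\pi_{j+1}(v)=\pi_j(v)+\frac{\kappa_j}2\|v-y_j\|^2 .$$
3. Let $c_{k+1}$ be a point of $\mathcal V$ nearest to $y_k$.

Make $R$ independent runs, and make a score release at the endpoint $c_J$ of each. The output $\hat c$ is the endpoint with the smallest released score.

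The vector $G$ breaks ties near $c_k$. The first release reveals very little about the winner. Each release then attracts later minimizers toward earlier ones, which allows more smoothing and hence a more accurate next release. The procedure does not need to know $N$ or $D$.

THEOREM 4.1. *The procedure is $(\varepsilon,\delta)$-private and makes at most $KM=\widetilde O(m^2/\varepsilon^2)$ calls. For every $\mathcal V$ and $Q$, with probability at least $1-\beta$,*

$$Q(\hat c)-\min_{v\in\mathcal V}Q(v)\le\frac{B\log N}{\varepsilon},\qquad B=\gamma J^4\log(1/\beta)\sqrt{\log(1/\delta)},$$

*where $\gamma$ is a universal constant.*

For classification, apply the procedure to (2.2). Then let $\hat f\in\mathcal F$ be the oracle's answer on the examples $(U_i,\hat c_i)$, $i\le m$, with unit weights, so that $\hat f|_U=\hat c$. Write

$$u_n=\frac{d\log(2n+1)+\log(8/\beta)}n .$$

THEOREM 4.2. *The classifier $\hat f$ is computed oracle-efficiently and is $(\varepsilon,\delta)$-private for every value of the public points. Suppose that these points are i.i.d. with law $\mu$, and that the law of $X$ is at most $\Lambda\mu$ for some $\Lambda\ge1$. Then, with probability at least $1-3\beta$,*

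$$L(\hat f)-L_{\mathcal F}\le8\sqrt{L_{\mathcal F}\,u_n}+20u_n+\frac{5B\log\mathbb S(U_1^m)}{\varepsilon n}+8\Lambda u_m .$$

Since $\log\mathbb S(U_1^m)\le d\log(m+1)$, excess loss $\alpha$ is attained with

$$n=\widetilde O\Big(\frac{dL_{\mathcal F}}{\alpha^2}+\frac d{\varepsilon\alpha}\Big),\qquad m=\widetilde O\Big(\frac{\Lambda d}\alpha\Big).$$

This contains (1.1). A mismatch between the two distributions affects the private sample size only through powers of $\log\Lambda$.

In the setting of [21], where known points $U_1,\dots,U_m$ distinguish all members of $\mathcal F$, no public sample is needed. There $Q(\hat c)=n\widehat L(\hat f)$, and Theorem 4.1 gives, with probability at least $1-\beta$,

$$\widehat L(\hat f)-\min_{f\in\mathcal F}\widehat L(f)\le\frac{B\log|\mathcal F|}{\varepsilon n}.$$

A term of order $\sqrt{L_{\mathcal F}d/n}$ is unavoidable even without privacy and with a known law of $X$; see Chapter 14 of [11]. The privacy term is unavoidable as well. Bounds of this kind are standard (cf. [10]), and we include one to cover $\delta>0$.

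PROPOSITION 4.3. *Let $d\ge2$ and $\delta\le\varepsilon/10$. For every $(\varepsilon,\delta)$-private procedure, even one that knows the law of $X$, there is a distribution with $L_{\mathcal F}=0$ under which its expected loss is at least $\frac1{16}\min\{1,(d-1)/(2\varepsilon n)\}$.*

PROOF. Take shattered points $x_1,\dots,x_d$ and assign them independent uniform labels. Give mass $p=\min\{1/(d-1),1/(2\varepsilon n)\}$ to each of the first $d-1$ points, and the remaining mass to $x_d$.

Fix $i<d$. With probability at least $1/2$, the point $x_i$ occurs $r\le1/\varepsilon$ times in the private sample. Condition on such features and on the other labels. Let $\theta_0,\theta_1$ be the error probabilities at $x_i$ under its two possible labels. Applying privacy $r$ times gives

$$1-\theta_0\le e^{r\varepsilon}(\theta_1+r\delta)\le e(\theta_1+1/10),$$

so $\theta_0+\theta_1\ge1/4$. The expected loss, averaged over the labels, is therefore at least $(d-1)p/16$. $\square$

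*Proofs of Theorems 4.1 and 4.2.* Adding a constant to $Q$ does not affect the output, so in the analysis of accuracy we assume $\min Q=0$. Progress within a run is measured by

$$\Delta_k=\min_{v\in\mathcal V}\Big\{Q(v)+\frac{\kappa_k}2\|v-c_k\|^2\Big\}.$$

We shall show that $\Delta_k$ grows slowly in expectation, although $\kappa_k$ doubles at every stage.

Fix a stage $k$. Until the end of Lemma 4.5, all expectations are conditional on the preceding stages. Put

$$\tau=13J\sigma_k,\qquad A(v)=Q(v)+\frac{\kappa_k}2\|v-c_k\|^2,$$

$$\Gamma=\Delta_k+\frac{2\tau^2D}{\kappa_k}=\Delta_k+338J^2bD .$$

Every release in this stage, including the first, has the form $y_j=\bar v_j+(b/\sigma_j)\xi_j$. Since $\kappa_jb/\sigma_j=\sigma_j$, the function $Q+\pi_j$ differs by a quantity independent of $v$ from

$$F_j(v)=A(v)-\tau\langle G,v\rangle+\sum_{i<j}\Big(\frac{\kappa_i}2\|v-\bar v_i\|^2-\sigma_i\langle\xi_i,v\rangle\Big).$$

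Let $s_0=0$ and $s_j=\sigma_j$ for $j\ge1$. Take an auxiliary $g$ independent of the whole procedure, and let $\hat v_j$ be the almost surely unique minimizer of $F_j(v)-s_j\langle g,v\rangle$. Let $\mathcal H_j$ be the $\sigma$-field generated by $G$ and $(\bar v_i,\xi_i)_{i<j}$, and define

$$\psi_j=\mathbb E\big[F_j(\hat v_j)-s_j\langle g,\hat v_j\rangle\big],\qquad V_j=\mathbb E\big\|\hat v_j-\mathbb E[\hat v_j\mid\mathcal H_j]\big\|^2 .$$

We have $V_0=0$ and $\bar v_0=\hat v_0$. For $j\ge1$, given $\mathcal H_j$, the vector $\bar v_j$ is an average of $M$ independent copies of $\hat v_j$, independent of $\hat v_j$ itself. Hence, for all $j\le k$,

$$(4.2)\qquad \mathbb E\|\hat v_j-\bar v_j\|^2=(1+1/M)V_j .$$

The next lemma says that the minimizers stay together as the smoothing increases.

LEMMA 4.4. *For $0\le j\le k$,*

$$V_j\le\overline V:=\frac{\Gamma}{17J\kappa_k}.$$

PROOF. We bound $\psi_j$ from both sides.

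For $j<k$, the vector $s_{j+1}g$ has the law of $s_jg+(s_{j+1}^2-s_j^2)^{1/2}g'$, with $g'$ a fresh standard Gaussian vector. Make this substitution in the minimum defining $\psi_{j+1}$, and bound the minimum by its value at $\hat v_j$. Both $g'$ and $\xi_j$ are independent of $\hat v_j$, so their contributions have mean zero. By (4.2),

$$(4.3)\qquad \psi_{j+1}\le\psi_j+\frac{\kappa_j}2\Big(1+\frac1M\Big)V_j .$$

For the lower bound, introduce

$$Z_j=\tau G+\sum_{i<j}\sigma_i\xi_i+s_jg,\qquad a_j=\sum_{i<j}\sigma_i^2+s_j^2,\qquad t_j=\sum_{i<j}\kappa_i .$$

The vector $Z_j$ is centered Gaussian with covariance $(\tau^2+a_j)I$, and $a_j\le2\sigma_k^2\le\tau^2$. By definition,

$$(4.4)\qquad \psi_j=\mathbb E\big[A(\hat v_j)-\langle Z_j,\hat v_j\rangle\big]+\sum_{i<j}\frac{\kappa_i}2\,\mathbb E\|\hat v_j-\bar v_i\|^2 .$$

For $i<j$ the vector $\bar v_i$ is $\mathcal H_j$-measurable, so $\mathbb E\|\hat v_j-\bar v_i\|^2\ge V_j$. Writing $\phi(s)=\mathbb E\min_v\{A(v)-s\langle g,v\rangle\}$, we obtain

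$$(4.5)\qquad \psi_j\ge\phi\Big(\sqrt{\tau^2+a_j}\Big)+\frac{t_j}2V_j,\qquad \psi_0=\phi(\tau).$$

The function $\phi$ is concave, and $\phi(\tau)\le\min A=\Delta_k$. Since $Q\ge0$, inequality (2.3) gives $\phi(2\tau)\ge-2\tau^2D/\kappa_k$. Thus $\phi(\tau)-\phi(2\tau)\le\Gamma$. By concavity on $[\tau,2\tau]$,

$$(4.6)\qquad \phi(\tau)-\phi\Big(\sqrt{\tau^2+a_j}\Big)\le\frac{\sqrt{\tau^2+a_j}-\tau}{\tau}\,\Gamma\le\frac{a_j\Gamma}{2\tau^2}.$$

Summing (4.3) and using (4.5) and (4.6), we get

$$t_jV_j\le\Big(1+\frac1M\Big)\sum_{i<j}\kappa_iV_i+\frac{a_j\Gamma}{\tau^2}.$$

For $j\ge1$ we have $a_j=(2^{j+1}-1)/m\le3(2^j-1)/m=3bt_j$. Dividing by $t_j$ yields

$$V_j\le\Big(1+\frac1M\Big)\max_{i<j}V_i+\frac{3b\Gamma}{\tau^2}.$$

Since $V_0=0$ and $j\le J\le M$, induction gives

$$V_j\le j\Big(1+\frac1M\Big)^j\frac{3b\Gamma}{\tau^2}\le\frac{9Jb\Gamma}{169J^2b\kappa_k}\le\overline V.\qquad\square$$

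LEMMA 4.5. *Conditionally on the preceding stages,*

$$\mathbb E\Delta_{k+1}\le\Big(1+\frac1J\Big)\big(\Delta_k+340J^2bD\big).$$

PROOF. Since $t_k\le\kappa_k$, inequality (4.3) and Lemma 4.4 imply $\psi_k\le\Delta_k+\kappa_k\overline V$. On the other hand, dropping the sum in (4.4) and applying (2.3) to $Z_k$ gives

$$\psi_k\ge\mathbb EQ(\hat v_k)-\frac{(\tau^2+a_k)D}{2\kappa_k}\ge\mathbb EQ(\hat v_k)-\frac{2\tau^2D}{\kappa_k}.$$

Therefore $\mathbb EQ(\hat v_k)\le\Gamma+\kappa_k\overline V$.

Next apply (2.4) with $x=\bar v_k$, $v=\hat v_k$ and $\nu^2=b/\kappa_k$. Together with (4.2), this shows that

$$\mathbb E\|c_{k+1}-\hat v_k\|^2\le16\overline V+\frac{8bD}{\kappa_k}.$$

Use $\hat v_k$ in the minimum defining $\Delta_{k+1}$, and recall that $\kappa_{k+1}=2\kappa_k$. We conclude that

$$\mathbb E\Delta_{k+1}\le\Gamma+17\kappa_k\overline V+8bD=\Big(1+\frac1J\Big)\Gamma+8bD .$$

The claim follows because $8\le2J^2$. $\square$

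PROOF OF THEOREM 4.1. A run, with its score release, uses $J(J+1)/2+1\le J^2$ releases, and $m\sigma_j^2\le2^J$ at every scale. Lemma 2.2 therefore gives privacy. A run makes at most $MJ(J-1)/2+2J+2\le J^2M$ calls. The minimality of $J$ in (4.1) gives $KM=\widetilde O(m^2/\varepsilon^2)$.

Initially $\Delta_0\le\kappa_0m/2=1/(2b)\le1$. Iterating Lemma 4.5,

$$\mathbb E\Delta_J\le e\,(1+340J^3bD)\le1000J^3bD .$$

By Markov's inequality, with probability at least $1/2$,

$$\Delta_J<2000J^3bD\le\frac{\kappa_J}2,$$

where the last step uses $D\le m$ and (4.1). Distinct points of $\mathcal V$ are at distance at least $1$, and $Q\ge0$. On this event, the minimum defining $\Delta_J$ must thus be attained at $c_J$, so that $Q(c_J)<2000J^3bD$.

With probability at least $1-\beta/2$, this happens in at least one of the $R$ runs. With probability at least $1-\beta/2$, all $R$ score releases have error at most $b\sqrt{2\log(4R/\beta)}$. When both events occur,

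$$Q(\hat c)\le2000J^3bD+2b\sqrt{2\log(4R/\beta)} .$$

Substituting the value of $b$, and using $D\le7\log N$ and $N\ge2$, completes the proof. $\square$

To pass from scores to losses we use the relative deviation inequalities of Vapnik and Chervonenkis, in the following form.

PROPOSITION 4.6. *Let a class of sets induce at most $s$ subsets on any $2n$ points, and let $P_n$ be the empirical measure of $n$ independent draws from $P$. With probability at least $1-\beta$, every set $C$ in the class satisfies*

$$\Big|\sqrt{P(C)}-\sqrt{P_n(C)}\Big|\le2\sqrt{\frac{\log(8s/\beta)}n}.$$

PROOF. By Theorem 5.1 of [7], each of the ratios $(P(C)-P_n(C))/\sqrt{P(C)}$ and $(P_n(C)-P(C))/\sqrt{P_n(C)}$ is bounded by the right-hand side, uniformly in $C$, with probability at least $1-\beta/2$. It remains to note that $\sqrt x-\sqrt y\le(x-y)/\sqrt x$ for $x>y\ge0$. $\square$

PROOF OF THEOREM 4.2. The last oracle call uses only $\hat c$ and the public points, so privacy and efficiency follow from Theorem 4.1.

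Put $\eta=B\log\mathbb S(U_1^m)/(\varepsilon n)$, and let $\tilde f$ attain the minimum defining $Q(\hat c)$ in (2.2). Applying Theorem 4.1 conditionally on both samples, we have, with probability at least $1-\beta$,

$$\widehat L(\tilde f)\le\min_{f\in\mathcal F}\widehat L(f)+\eta .$$

By Sauer's lemma and Proposition 4.6, with probability at least $1-\beta$, every $f\in\mathcal F$ satisfies $|L(f)^{1/2}-\widehat L(f)^{1/2}|\le2\sqrt{u_n}$. On these two events,

$$\sqrt{L(\tilde f)}\le2\sqrt{u_n}+\sqrt{\big(\sqrt{L_{\mathcal F}}+2\sqrt{u_n}\big)^2+\eta}\le4\sqrt{u_n}+\sqrt{L_{\mathcal F}+\eta}.$$

Squaring and using $8\sqrt{u_n\eta}\le4u_n+4\eta$ gives

$$L(\tilde f)\le L_{\mathcal F}+8\sqrt{L_{\mathcal F}u_n}+20u_n+5\eta .$$

Finally, the sets $\{f\ne f'\}$ with $f,f'\in\mathcal F$ induce at most $(2m+1)^{2d}$ subsets on any $2m$ points. By Proposition 4.6, with probability at least $1-\beta$, each such set that contains no public point has $\mu$-measure at most $8u_m$. The classifiers $\hat f$ and $\tilde f$ agree on all public points. Hence

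$$L(\hat f)-L(\tilde f)\le\mathbb P\{\hat f(X)\ne\tilde f(X)\}\le8\Lambda u_m ,$$

and a union bound over the three events finishes the proof. $\square$

## REFERENCES

[1] Abernethy, J., Lee, C., Sinha, A. and Tewari, A. (2014). Online linear optimization via smoothing. *COLT*.

[2] Alon, N., Bassily, R. and Moran, S. (2019). Limits of private learning with access to public data. *NeurIPS*.

[3] Alon, N., Livni, R., Malliaris, M. and Moran, S. (2019). Private PAC learning implies finite Littlestone dimension. *STOC*.

[4] Bassily, R., Thakkar, O. and Thakurta, A. (2018). Model-agnostic private learning. *NeurIPS*.

[5] Beimel, A., Nissim, K. and Stemmer, U. (2016). Private learning and sanitization: Pure vs. approximate differential privacy. *Theory Comput.* **12**.

[6] Block, A., Bun, M., Desai, R., Shetty, A. and Wu, Z. S. (2024). Oracle-efficient differentially private learning with public data. *NeurIPS*.

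[7] Boucheron, S., Bousquet, O. and Lugosi, G. (2005). Theory of classification: A survey of some recent advances. *ESAIM Probab. Stat.* **9** 323–375.

[8] Bun, M. and Steinke, T. (2016). Concentrated differential privacy: Simplifications, extensions, and lower bounds. *TCC*.

[9] Buzaglo, G. and Hazan, E. (2026). Oracle-efficient online classification with stochastic inputs and adversarial outputs. arXiv:2609.33760.

[10] Chaudhuri, K. and Hsu, D. (2011). Sample complexity bounds for differentially private learning. *COLT*.

[11] Devroye, L., Györfi, L. and Lugosi, G. (1996). *A Probabilistic Theory of Pattern Recognition*. Springer, New York.

[12] Dwork, C. and Roth, A. (2014). The algorithmic foundations of differential privacy. *Found. Trends Theor. Comput. Sci.* **9** 211–407.

[13] Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.* **23** 532–569.

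[14] Feldman, V., Koren, T. and Talwar, K. (2020). Private stochastic convex optimization: Optimal rates in linear time. *STOC*.

[15] Leeman, E. and Manurangsi, P. (2025). Nearly-optimal private selection via Gaussian mechanism. Preprint.

[16] Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: Localization through offset Rademacher complexity. *COLT*.

[17] Liu, C., Zhu, Y., Chaudhuri, K. and Wang, Y.-X. (2021). Revisiting model-agnostic private learning: Faster rates and active learning. *J. Mach. Learn. Res.* **22**.

[18] Lugosi, G. and Wegkamp, M. (2004). Complexity regularization via localized random penalties. *Ann. Statist.* **32** 1679–1697.

[19] McSherry, F. and Talwar, K. (2007). Mechanism design via differential privacy. *FOCS*.

[20] Mulmuley, K., Vazirani, U. V. and Vazirani, V. V. (1987). Matching is as easy as matrix inversion. *Combinatorica* **7** 105–113.

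[21] Neel, S., Roth, A. and Wu, Z. S. (2019). How to use heuristics for differential privacy. *FOCS*.

[22] Nikolov, A., Talwar, K. and Zhang, L. (2013). The geometry of differential privacy: The sparse and approximate cases. *STOC*.

[23] Voitovych, S., Block, A., Rakhlin, A. and Shetty, A. (2026). Oracle-efficient and parameter-free agnostic smoothed online learning. arXiv:2610.10499.
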